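\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\bb}{\bar\beta}
\newcommand{\msb}{\overline{\rm MS}}
\newcommand{\eps}{\epsilon}
\begin{document}

\title{Next-to-Leading $\ln x$ Resummation for the\\
Non-Singlet $g_1$ at Finite $N_c$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We resum the next-to-leading logarithms (NLL) of $x$ in the flavor
non-singlet structure function $g_1$ to all orders in $\alpha_s$, keeping
the exact dependence on the number of colors. The infrared evolution
equations are extended to this accuracy in $4-2\eps$ dimensions. They give
the $\msb$ anomalous dimension and the scheme independent evolution kernel
in closed form, and the $\msb$ coefficient function by quadratures. With
only next-to-leading order input, the two highest logarithms of the
three-loop anomalous dimension and coefficient function are reproduced.
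The NLL terms missing from the analysis of Kiyo, Kodaira and Tochimura are
shown to strengthen the suppression found there. For $n_f\le4$ and
$\alpha_s\ge0.1$, the complete NLL correction outweighs the leading
logarithmic enhancement of the kernel for every real moment to the right
of the branch point.
\end{abstract}

\section{Introduction}

The Electron-Ion Collider will measure the polarized structure function
$g_1$ at much smaller values of the Bjorken variable $x$ than have been
reached so far~\cite{hatta}. Its flavor non-singlet part in this region
enters every test of the Bjorken sum rule. Regge theory suggests a flat or
falling behavior~\cite{heimann}. Perturbative QCD, on the other hand,
produces powers of $\alpha_s\ln^2x$, whose sum might lead to a steep rise.

The leading logarithms (LL) were summed by Bartels, Ermolaev and
Ryskin~\cite{ber} with the infrared evolution equations of Kirschner and
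Lipatov~\cite{kl}. Bl\"umlein and Vogt~\cite{bv} found that the LL
anomalous dimension changes the evolution only slightly. Kiyo, Kodaira and
Tochimura~\cite{kkt} then added the resummed coefficient function of
Ref.~\cite{ber}, which is one part of the next-to-leading logarithmic (NLL)
correction, and obtained a strong suppression. They could not decide
whether this effect is real, because the NLL anomalous dimension was not
known.

Later progress has mostly concerned the even-signature channel.
Velizhanin~\cite{vel} proposed a generalized double-logarithmic equation
for its anomalous dimension. Davies, Kom, Moch and Vogt~\cite{dkmv}
resummed subleading logarithms of its anomalous dimension and coefficient
functions. But $g_1$ has odd signature and receives non-ladder
contributions, so these results apply to its $x^0\ln^kx$ terms only for
$N_c\to\infty$. Running coupling effects were put into the infrared
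evolution equations by Ermolaev, Greco and Troyan~\cite{egt}, and single
logarithms in the singlet helicity evolution were studied in
Ref.~\cite{ktt}. Recently the four-loop non-singlet splitting functions
have been computed~\cite{gmsy}. In discussing them, Moch and
Vogt~\cite{mv} note that they know of no resummation of the odd-signature
$x^0$ terms beyond the LL order. The new extension of Ref.~\cite{mina}
concerns the LL terms of the total valence distribution and leaves the
flavor differences unchanged.

In this paper we obtain the complete NLL result for the non-singlet $g_1$
at finite $N_c$, both for the anomalous dimension and for the $\msb$
coefficient function. Our derivation is an analysis of the logarithmic
regions, of the same kind as that of Refs.~\cite{ber,kl}. It relies on the
standard soft, collinear and multi-Regge factorization of amplitudes and is
not a graph-by-graph proof. It contains two constants, which are fixed at
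the next-to-leading order (NLO). All higher orders are then predicted.

Section 2 contains the derivation of the NLL equations and their relation
to the $\msb$ scheme. We solve them in section 3 and compare the solution
with fixed-order calculations. In section 4 we determine the sign of the
NLL correction, bound its size and summarize.

\section{Resummation of $\ln x$ terms at the NLL order}

We work with the moments $\int_0^1dx\,x^{N-1}$ and write
\[
 g_1(Q^2,N)=\frac{\langle e^2\rangle}{2}\,C(a,N)\,\Delta q(Q^2,N)\ ,\qquad
 \frac{\partial\,\Delta q}{\partial\ln Q^2}=P(a,N)\,\Delta q\ ,
\]
where $a=\alpha_s/4\pi$ and $\gamma=-P$ is the anomalous
dimension.\footnote{We consider the graphs in which both photons couple to
the open quark line. With the usual $\msb$ convention, in which helicity is
conserved on this line, $P$ equals $P^-_{\rm ns}$ and $C$ equals the
coefficient function of $F_3^{\nu+\bar\nu}$ without its $d^{abc}d_{abc}$
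flavor class. We may therefore average over the quark spins.}
The following abbreviations are used throughout,
\[
 h=2C_Fa\ ,\quad c=-\frac{a}{N_c}\ ,\quad b=2N_ca=2(h-c)\ ,\quad
 \bb=\beta_0a\ ,\quad D=a\frac{\partial}{\partial a}\ ,
\]
with $C_F=(N_c^2-1)/2N_c$ and $\beta_0=\frac{11}{3}N_c-\frac23n_f$.
A prime denotes $\partial/\partial N$. Near $N=0$,
\begin{equation}
 P=\sum_{n\ge1}\frac{p_n+q_nN+\cdots}{N^{2n-1}}\ ,\qquad
 C=1+\sum_{n\ge1}\frac{u_n+v_nN+\cdots}{N^{2n}}\ ,\label{series}
\end{equation}
where the $n$-th coefficients are proportional to $a^n$. The LL terms are
$p_n,u_n$ and the NLL terms are $q_n,v_n$. In other words, we count
$a\sim N^2$, keep corrections of relative order $N$ and drop those of
relative order $N^2$. To this accuracy the scheme independent kernel is
\begin{equation}
 K\equiv\frac{\partial\ln g_1}{\partial\ln Q^2}=P-\bb\,D\ln C\ .
 \label{defK}
\end{equation}
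It is $-\gamma^{DIS}$ in the notation of Ref.~\cite{kkt}.

Let us recall the LL result~\cite{ber,kl}. One considers the forward
scattering of two quarks (or a quark and an antiquark) with momenta $l_1$
and $l_2$, which exchange a flavor non-singlet $q\bar q$ pair. All
transverse momenta are cut off from below at $\mu$. With $s=2l_1\cdot l_2$
and $Y=\ln(s/\mu^2)$, the amplitude with $t$-channel color $R=0,8$ and
signature $\pm$ is
\[
 A_R^\pm=\int\frac{dN}{2\pi i}\,e^{NY}\,
 \frac{e^{-i\pi N}\pm1}{2}\,f_R^\pm(N)\ .
\]
It is normalized so that the Born term is $f_R^\pm=c_R/N$, with $c_0=h$
and $c_8=c$. Up to relative order $N^2$, the Laplace transform of
${\rm Re}\,A^+$ is $f^+$, and that of the absorptive part
$-\frac2\pi{\rm Im}\,A^\pm$ is $Nf^\pm$. We need $f_0\equiv f_0^-$ and
$f_8\equiv f_8^+$. The derivative $-\partial/\partial\ln\mu^2$ picks out
the softest parton. In the LL approximation this gives $f_8=F$ and
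$f_0=P_0$, where
\begin{equation}
 NF=c+bF'+F^2\ ,\qquad NP_0=h-\frac{4h}{N}F+P_0^2\ .\label{LL}
\end{equation}
The solutions are
\begin{align}
 F(N)&=b\,\frac{\partial}{\partial N}\ln\int_0^\infty dt\;t^{-1-c/b}\,
       e^{-(Nt+t^2/2)/b}\ ,\label{F}\\
 P_0&=\frac{N-S}{2}\ ,\qquad S=\sqrt{N^2-4h\,(1-4F/N)}\ .\label{P0}
\end{align}
The integral in Eq.~(\ref{F}) is expressible by a parabolic cylinder
function of index $c/b=-1/2N_c^2$, and $P_0$ is the LL part of $P$.

In an LL term each loop supplies one logarithm from its transverse momentum
and one from its rapidity. (A phase $i\pi$ counts as a rapidity logarithm.)
In an NLL term exactly one logarithm is missing. Apart from the running of
the coupling and from the initial conditions, this can happen in two ways.
(i) The transverse momenta stay strongly ordered, and one rapidity integral
is not logarithmic. Such terms come from the one-loop kernel of the
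evolution in $\mu$, kept to relative order $N$.
(ii) The rapidities stay strongly ordered, and two transverse momenta are
comparable. Such terms would give a two-loop kernel.
In order to reach the $\msb$ scheme later, we examine both cases in
$4-2\eps$ dimensions and count $\eps\sim N$.

We begin with case (i), and first let the softest partons be a $t$-channel
quark pair with momentum $k=z_1l_1-z_2l_2+k_T$. The pair divides the cut
graph into two blobs with masses $m_i$ and transverse masses
$M_i^2=m_i^2+k_T^2$. As a Dirac matrix, the blob $i$ is proportional to
$\gamma\cdot l_i$. This is exact for the Born term in the Feynman gauge,
and holds up to powers of $k_T^2/m_i^2$ for a hard blob. The trace is then
proportional to $sk_T^2$. Together with the two propagators, it multiplies
the logarithmic measure $dk_T^2/k_T^2$ by
\[
 \Big(\frac{k_T^2}{k^2}\Big)^2=\frac{1}{(1+w)^2}\ ,\qquad
 w=\frac{z_1z_2s}{k_T^2}\ .
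\]
The mass-shell conditions $(1-z_1)z_2s=M_1^2$ and $z_1(1-z_2)s=M_2^2$ give
\[
 s=\frac{(M_1^2+wk_T^2)(M_2^2+wk_T^2)}{wk_T^2}\ ,
\]
and their delta functions reduce $(ds/s)\,s^2dz_1dz_2$ to $dw/w$.
The Laplace transform at $k_T=\mu$ is therefore
\begin{equation}
 \Big(\frac{\mu^2}{M_1^2}\Big)^{N}\Big(\frac{\mu^2}{M_2^2}\Big)^{N}
 \int_0^\infty\frac{dw\,w^{N-1}}{(1+w)^2}
 \Big[\Big(1+\frac{w\mu^2}{M_1^2}\Big)
      \Big(1+\frac{w\mu^2}{M_2^2}\Big)\Big]^{-N}\ .\label{pair}
\end{equation}
Since $M_i\ge\mu$, the square bracket changes the integral only by $O(N)$.
For all masses the integral is thus
\[
 \Gamma(N)\Gamma(2-N)+O(N)=\frac{1-N}{N}+O(N)\ .
\]
Each prefactor in Eq.~(\ref{pair}) converts the absorptive part of one blob
into $Nf$. Hence the ladder term $f^2$ of Eq.~(\ref{LL}) becomes
$(1-N)f^2$, for either color and either signature.

Next let the softest parton be a gluon attached to the external lines.
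Its exchange between the two sides gives the eikonal factor
\[
 4a\,[\,T_1\!\cdot\!T_2\,(Y-i\pi)+T_1\!\cdot\!T_4\,Y\,]
 =-2a\,T_t^2\Big(Y-\frac{i\pi}{2}\Big)-2\pi ia\,T_1\!\cdot\!(T_2-T_4)\ ,
\]
where $T_i$ are the color charges in the process $12\to34$ and
$T_t=T_1+T_3$. The first term yields $bf_8'$. The second, which we call the
Coulomb gluon, changes the signature and yields $-4hf_8/N$~\cite{kl}.
The signature factors correct these two terms only at relative order $N^2$.
The Coulomb transition from odd to even signature is also of that order.
It remains to find the constant which accompanies $Y$. It comes from gluons
collinear to $l_1$ or $l_2$ and is given by the splitting
function~\cite{ap}, with the color factor $c_R$ for the real gluon and $h$
for the virtual one. The hemisphere of $l_1$ contributes
\begin{align}
 &\int_0^{1-\mu/\sqrt s}dz\,\big(c_R\,z^{N-1}-h\big)
   \Big[(1-\eps)(1-z)+\frac{2z}{1-z}\Big]\nonumber\\
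 &\qquad=\frac{c_R(1-\eps)}{N(1+N)}-(h-c_R)\,Y+\frac32h+O(aN,a\eps)\ .
 \label{coll}
\end{align}
The first term is the Born blob of Eq.~(\ref{pair}), which is already
counted. It shows that the Born term carries the factor $1-\eps$. The
second term is half of the eikonal logarithm, because $h-c_R=aT_t^2$.
The only new contribution is $\frac32h$ from each side.

We turn to case (ii). Here the two soft loops are built from the lowest
order multi-Regge vertices~\cite{fs,lip}, and the harder subgraphs act as
point-like sources in the transverse plane. We may set $\eps=0$, since one
logarithm is already lost. The external partons have no transverse
momentum, so only three vectors $k_1$, $k_2$ and $k_3=k_1-k_2$ occur.
We write them as complex numbers, and quote all factors up to constants and
complex conjugation. A $t$-channel quark propagates with $1/k$ and a
Coulomb gluon with $1/|k|^2$. A virtual gluon replaces $1/k_1$ by
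$1/(k_2|k_3|^2)$, and $1/|k_1|^2$ by $1/(|k_2|^2|k_3|^2)$. A point-like
source emits a gluon with the amplitude $1/k_3$. Including the two adjacent
propagators, a quark line emits a gluon with the amplitude $1/(k_1k_3)$ or
$1/(k_2k_3^*)$, according to the helicity. The amplitude is
$1/(k_1k_2^*k_3)$ for a gluon emitted from a gluon line, and also for a
quark emitted where a quark line $k_1$ turns into a gluon line $k_2$.

Each of the two loops is a quark pair, an ordinary gluon or, at most once,
a Coulomb gluon. Multiplying the two sides of the cut, we find the
integrands
\begin{center}
\begin{tabular}{ll}
 real gluon between two pairs
   & $1/(|k_1|^2|k_3|^2)+1/(|k_2|^2|k_3|^2)$\\
 virtual gluon in a pair & $1/(k_1^*k_2|k_3|^2)$\\
 Coulomb gluon $k_3$ spanning a pair & $1/(k_1^*k_2|k_3|^2)$\\
 Coulomb gluon $k_2$ ending on a pair & $1/(|k_1|^2k_2^*k_3)$\\
 Coulomb gluon and real gluon & $1/(k_1k_2^*|k_3|^2)$\\
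 Coulomb gluon and virtual gluon & $1/(|k_2|^2|k_3|^2)$
\end{tabular}
\end{center}
Radiation from an emitted gluon which does not scatter cancels between the
real and virtual graphs. In the remaining configurations the two loops meet
only at point-like sources and give $1/(|k_1|^2|k_2|^2)$. Now add the
complex conjugate graphs and use
$2\,{\rm Re}\,k_1k_2^*=|k_1|^2+|k_2|^2-|k_3|^2$ and the similar relation
for $k_2k_3^*$. Every integrand becomes a linear combination of the three
forms
\[
 \frac{d^2k_i}{|k_i|^2}\,\frac{d^2k_j}{|k_j|^2}\ ,\qquad i\ne j\ .
\]
Such a form is equal to its strongly ordered limit, both for $|k_i|<|k_j|$
and for $|k_i|>|k_j|$. The cutoff on the third momentum matters only when
all three are of order $\mu$, which costs another logarithm. So the
iteration of the one-loop kernel already accounts for these regions, and
there is no two-loop kernel at the NLL order.

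The coupling in the kernel is $a=a(\mu^2)$, as $\mu$ is its only transverse
scale. It satisfies
\[
 \frac{da}{d\ln\mu^2}=-\lambda a\ ,\qquad \lambda\equiv\eps+\bb\ .
\]
The amplitude has the dimension of the squared gauge coupling and equals
$\mu^{2\eps}$ times a function of $a$ and $Y$. Thus
$-\partial/\partial\ln\mu^2$ acts on $f$ as $N+\lambda D-\eps$. For even
signature, the initial value at $Y=0$ is the Born term up to relative order
$a$. For odd signature, the one-loop absorptive part may contain a $\mu$
independent constant, which is of NLL order. We allow for it by a parameter
$\kappa_1$. Collecting all the terms, we obtain
\begin{align}
 (N+\lambda D-\eps-3h)\,f_8&=c\,(1-\eps)+bf_8'+(1-N)f_8^2\ ,\label{e8}\\
 (N+\lambda D-\eps-3h)\,f_0&=h\,(1-\eps)-\frac{4h}{N}f_8+(1-N)f_0^2
   +\frac{\kappa_1a^2}{N}\ .\label{e0}
\end{align}

Now replace the quark $l_2$ by the photon. As the photon has no color,
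there are no eikonal terms, and Eq.~(\ref{coll}) applies on one side only.
For $\mu^2\ll Q^2$, Eq.~(\ref{pair}) holds with $M_2^2\to M_2^2+Q^2$.
The structure function of a quark, normalized to unity at the tree level,
is then
\begin{equation}
 g_1^{\rm parton}=\hat C(a(Q^2),N)\,
 \exp\int_{\mu^2}^{Q^2}\frac{d\mu'^2}{\mu'^2}\,\hat P\ ,\qquad
 \hat P=\frac32h+(1-N)f_0\ .\label{parton}
\end{equation}
We need $\hat C$ only at $\eps=0$. As in Ref.~\cite{ber}, it is built up in
the region $\mu^2>Q^2$, where the photon is effectively real and the
amplitude depends only on $Y$ and $a$. There is one change in this region.
When the pair is adjacent to the photon vertices, the weight $1-z$ of the
Born blob in Eq.~(\ref{coll}) is replaced by that of the polarized
splitting $\gamma\to q\bar q$, namely $(1-z)^2-z^2$. Its moment is
$(1-2N)/N$ in place of $(1-N)/N$, which adds $-NP_0$ to the equation.
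The transition region $k_T\sim Q$ changes the integrand by a relative
amount $O(N)$ over a finite range of $\ln k_T^2$. Its contribution to
$\hat C$ is $O(NP_0)$ and can be dropped. With a second constant for the
one-loop absorptive part, we have
\begin{equation}
 (N+\bb D)(\hat C-1)=\hat P\hat C-NP_0+\kappa_2a\ .\label{eC}
\end{equation}

Finally we pass to the $\msb$ scheme. We adapt the use of dimensional
regularization in the BFKL problem~\cite{chcc}, and of the point where the
$(4-2\eps)$-dimensional beta function vanishes~\cite{bk}. For $\eps<0$ the
cutoff in Eq.~(\ref{parton}) can be removed, and the exponent becomes
$-\int_0^a da\,\hat P/(a\lambda)$. By definition, the $\msb$ scheme
factors out the same exponential with an $\eps$ independent $P$ in place of
$\hat P$, leaving a finite remainder. At each order in $a$, the function
$\hat P(a,\eps)$ is regular at $\eps=0$, so that
$\hat P(a,\eps)-\hat P(a,-\bb)$ is divisible by $\lambda$. It follows that
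\begin{equation}
 P=\hat P\,\big|_{\lambda=0}\ ,\qquad
 C=\hat C\,\exp\Big[-\int_0^a\frac{da}{a}\,
   \frac{\hat P-P}{\lambda}\,\Big|_{\eps=0}\Big]\ .\label{ms}
\end{equation}
Iterating Eqs.~(\ref{e8})--(\ref{ms}) once, we get
\[
 q_2=h^2+4hc-\bb h+\kappa_1a^2\ ,\qquad v_1=\frac h2+\kappa_2a\ .
\]
The two-loop anomalous dimension~\cite{cfp} and the one-loop coefficient
function~\cite{koda} have $q_2=2C_F(2C_F-4/N_c-\beta_0)a^2$ and
$v_1=C_Fa$. Therefore
\[
 \kappa_1=\kappa_2=0\ .
\]
No other fixed-order information will be used as input.

\section{Solution and Fixed-Order Analysis}

Put $\Phi_R=(1-N)f_R$, so that $\hat P=\Phi_0+\frac32h$. Within our
accuracy, Eqs.~(\ref{e8},\ref{e0}) become
\begin{align}
 [N+\bb-3h-b+\lambda(D-1)]\,\Phi_8&=c\,(1-N-\lambda)+b\Phi_8'+\Phi_8^2\ ,
 \label{f8}\\
 [N+\bb+\lambda(D-1)]\,\hat P&=h\Big(1+\frac N2-\lambda\Big)
   -\frac{4h}{N}\Phi_8+\hat P^2\ .\label{f0}
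\end{align}
At $\lambda=0$ the derivative with respect to the coupling disappears.
The substitution $\Phi_8=G-c$ then turns Eq.~(\ref{f8}) into
$(N-\sigma)G=c+bG'+G^2+O(a^2)$, where
\[
 \sigma=3h+b-2c-\bb=\Big(5N_c-\frac1{N_c}-\beta_0\Big)a\ .
\]
This is the LL equation with a shifted argument, and so $G=F(N-\sigma)$.
We arrive at our main result, the $\msb$ anomalous dimension to NLL
accuracy,
\begin{equation}
 P\,(N+\bb-P)=h\Big[\,1+\frac N2-\frac4N\big(F(N-\sigma)-c\big)\Big]\ .
 \label{main}
\end{equation}
Here $P$ is the root which vanishes with $a$. If we write $P=P_0+P_1$, the
NLL part is
\begin{equation}
 P_1=\frac h2+\frac1S\Big[(h-\bb)P_0+\frac{4h}{N}\,(c+\sigma F')\Big]\ .
 \label{P1}
\end{equation}

For the coefficient function we expand
\[
 \hat P=P+\lambda\rho+\lambda^2\tau+\cdots\ ,\qquad
 \Phi_8=G-c+\lambda\rho_8+\lambda^2\tau_8+\cdots\ .
\]
We need $\rho$ to NLL and $\tau$ to LL accuracy. Using $D\lambda=\bb$ in
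Eqs.~(\ref{f8},\ref{f0}), we find the linear equations
\begin{align}
 (N-\sigma+\bb-2G)\,\rho_8-b\rho_8'&=-(D-1)G-c\ ,\nonumber\\
 (N+2\bb-2P)\,\rho&=-(D-1)P-h-4h\rho_8/N\ ,\nonumber\\
 (N-2F)\,\tau_8-b\tau_8'&=\rho_8^2-(D-1)\rho_8\ ,\nonumber\\
 S\,\tau&=\rho^2-(D-1)\rho-4h\tau_8/N\ .\label{lin}
\end{align}
Two of them are algebraic. The other two have the form
$(N-2F)y-by'=r$, up to a shift of $N$ and a constant. The homogeneous
solution grows like $e^{N^2/2b}$ and must be discarded, so that
\begin{equation}
 y(N)=\frac1b\int_N^\infty dN_1\;r(N_1)\,
 \exp\Big[-\frac1b\int_N^{N_1}dN_2\,\big(N_2-2F(N_2)\big)\Big]\ .
 \label{green}
\end{equation}
From Eq.~(\ref{parton}) we have $K=\hat P-\bb D\ln\hat C$ at $\eps=0$.
Hence Eq.~(\ref{eC}) reads $(N-K)\hat C=N(1-P_0)$, and the $\msb$
coefficient function to NLL accuracy is
\begin{equation}
 C=\frac{N\,(1-P_0)}{N-K}\,
   \exp\Big[-\int_0^a\frac{da}{a}\,(\rho+\bb\tau)\Big]\ .\label{C}
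\end{equation}
The kernel which appears here is $K=P_0+K_1$, with
\begin{equation}
 K_1=P_1+\bb\rho_0-\bb\,\frac{DP_0}{N-P_0}\ ,\label{K1}
\end{equation}
where $\rho_0$ is the LL part of $\rho$.

The kernel can be given in closed form. As $F/N$ depends only on $a/N^2$,
we have $DF=(F-NF')/2$. The LL part $E$ of $\rho_8$ thus obeys
${\cal L}E=(F+NF')/2$, where ${\cal L}=N-2F-b\,\partial/\partial N$.
Eq.~(\ref{LL}) implies
\begin{gather*}
 {\cal L}F'=-F\ ,\qquad {\cal L}(N^2F')=-N^2F-2bNF'\ ,\\
 {\cal L}(F^2-c)=4cF-cN-NF^2\ .
\end{gather*}
Combining these identities, and applying $D$ to Eq.~(\ref{LL}), we obtain
\begin{gather}
 E=\frac{F^2-c+(4c-3b-N^2)F'}{6b}\ ,\qquad
 \rho_0=-\frac1S\Big[(D-1)P_0+\frac{4h}{N}E\Big]\ ,\nonumber\\
 (D-1)P_0=\frac1S\Big[P_0^2-\frac{2h}{N}(F-NF')\Big]\ .\label{rho}
\end{gather}
Since $bF'=NF-c-F^2$, the complete NLL kernel is an algebraic function of
$N$, $a$ and $F$.

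Let us now expand these formulae in $a$. We start from
\[
 F=\frac cN+c(c-b)\Big[\frac1{N^3}+\frac{2c-3b}{N^5}
   +\frac{5c^2-17bc+15b^2}{N^7}+\cdots\Big]
\]
and eliminate $b=2(h-c)$. The known LL coefficients in Eq.~(\ref{series})
are $p_1=h$ and
\begin{align*}
 p_2&=h^2-4hc\ ,\qquad p_3=2h^3-12hc^2\ ,\\
 p_4&=5h^4-56h^3c+128h^2c^2-96hc^3\ ,\\
 p_5&=14h^5+352h^4c-1720h^3c^2+2544h^2c^3-1188hc^4\ .
\end{align*}
Eq.~(\ref{P1}) gives $q_1=h/2$, the value of $q_2$ quoted above, and
\begin{align}
 q_3&=3h^3-16h^2c+16hc^2-\bb\,(3h^2-8hc)\ ,\nonumber\\
 q_4&=10h^4+88h^3c-288h^2c^2+144hc^3-\bb\,(10h^3-48hc^2)\ ,\nonumber\\
 q_5&=35h^5-1120h^4c+4048h^3c^2-5152h^2c^3+1920hc^4\nonumber\\
    &\quad-\bb\,(35h^4-336h^3c+752h^2c^2-576hc^3)\ .\label{qn}
\end{align}
Eq.~(\ref{C}) gives $u_1=h$, $v_1=h/2$ and
\begin{align}
 u_2&=\tfrac52h^2-6hc\ ,\qquad u_3=\tfrac{15}2h^3-10h^2c-24hc^2\ ,
   \nonumber\\
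 u_4&=\tfrac{195}8h^4-169h^3c+316h^2c^2-246hc^3\ ,\nonumber\\
 v_2&=\tfrac52h^2+8hc-\tfrac52\bb h\ ,\nonumber\\
 v_3&=\tfrac{45}4h^3-\tfrac{83}3h^2c+\tfrac{116}3hc^2
      -\bb\,\big(\tfrac{91}6h^2-\tfrac{92}3hc\big)\ ,\nonumber\\
 v_4&=\tfrac{195}4h^4+\tfrac{655}3h^3c-\tfrac{2542}3h^2c^2+426hc^3
   \nonumber\\
    &\quad-\bb\,\big(\tfrac{911}{12}h^3-\tfrac{245}3h^2c-227hc^2\big)\ .
 \label{un}
\end{align}
The function $N/(N-P_0)$ used in Ref.~\cite{kkt} has $2h^2-4hc$ in place of
$u_2$. It belongs to the cutoff scheme, and differs from the $\msb$
coefficient function already in the two-loop LL term.

We can test these results against exact calculations. Recall that
$N^{-k-1}$ is the moment of $(-L)^k/k!$, with $L=\ln x$. In terms of
$C_A=N_c$, our $q_3$ corresponds to the term
\[
 a^3L^3\Big[\frac{40}9C_FC_A^2-\frac{14}9C_F^2C_A-4C_F^3
  +\frac{20}9C_F^2n_f-\frac{16}9C_FC_An_f\Big]
\]
of the splitting function. All five color coefficients agree with the
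three-loop result of Ref.~\cite{mvv}. For $N_c=3$, Eq.~(\ref{un})
corresponds to the terms
\[
 -a^2\Big[\frac{104}{27}L^3+\Big(\frac{94}3-\frac{20}9n_f\Big)L^2\Big]
 -a^3\Big[\frac{536}{405}L^5
   +\Big(\frac{4036}{81}-\frac{304}{81}n_f\Big)L^4\Big]
\]
of the coefficient function. These are the two highest logarithms of the
exact two- and three-loop results~\cite{f3}. The three-loop comparisons
are sensitive to the NLL terms of the octet equation, and in particular to
the shift $\sigma$. There is also a test to all orders. If the octet term
is omitted, Eq.~(\ref{main}) reduces to the NLL form of the even-signature
equation of Ref.~\cite{vel}, and the poles of Eq.~(\ref{P1}) reduce to the
NLL part of Eq.~(3.2) of Ref.~\cite{dkmv}.

At the next orders we predict, for $N_c=3$, the NLL terms
\begin{equation}
 a^4\Big(\frac{22496}{1215}-\frac{1184}{1215}n_f\Big)L^5
 +a^5\Big(\frac{7136}{2187}-\frac{46016}{76545}n_f\Big)L^7\label{pred}
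\end{equation}
in the splitting function, and the terms
\[
 -a^4\Big[\frac{869}{1701}L^7
  +\Big(\frac{170623}{7290}-\frac{1057}{729}n_f\Big)L^6\Big]
\]
in the coefficient function. The $c$ independent part of $q_4$ agrees with
the four-loop calculation~\cite{gmsy}. We have not compared its $c$
dependent part with that calculation, so the first term of
Eq.~(\ref{pred}) offers a further test with no free parameter.

\section{Discussion and Summary}

We can now return to the question left open in Ref.~\cite{kkt}. The NLL
correction included there is the last term of Eq.~(\ref{K1}), together with
the exact two-loop anomalous dimension. For $N_c=3$ and $n_f=4$, the
coefficients of $(\alpha_s/N^2)^n$ in $\gamma^{DIS}=-K$ follow from
Eqs.~(\ref{defK},\ref{qn},\ref{un}):
\begin{center}
\begin{tabular}{l|rrrr}
 & $n=2$ & $n=3$ & $n=4$ & $n=5$\\ \hline
 LL, times $N$ & $-0.068$ & $-0.017$ & $-0.029$ & $0.027$\\
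 last term of Eq.~(\ref{K1}), times $N^2$
   & $0.141$ & $0.119$ & $0.069$ & $0.102$\\
 complete NLL, times $N^2$ & $0.259$ & $0.234$ & $0.174$ & $0.230$
\end{tabular}
\end{center}
The complete coefficients have the same sign as the partial ones and are
about twice as large.

Since these series are only asymptotic, we shall also prove the
corresponding statement for the resummed functions. Let $N>0$ be real, and
denote by $\langle\cdots\rangle$ the average with the positive weight in
Eq.~(\ref{F}). Then
\[
 F=-\langle t\rangle<0\ ,\qquad
 bF'=\langle t^2\rangle-\langle t\rangle^2>0\ .
\]
Integration by parts gives $N\langle t\rangle+\langle t^2\rangle=|c|$ and
$N\langle t^2\rangle+\langle t^3\rangle=(b-c)\langle t\rangle$. Hence
\begin{equation}
 |F|<\frac{|c|}{N}\ ,\qquad F'<\frac{|c|\,(b-c)}{b\,(N^2+b-c)}\ .
 \label{bounds}
\end{equation}
As $|F|$ decreases with $N$, the function $S^2$ increases and has a single
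positive zero $N_0>2\sqrt h$. This is the LL branch point. From now on we
take $N>N_0$, $N_c=3$ and $\beta_0>8/3$, so that $0<S<N$ and $\bb>h$.

First, $\sigma<44a/3$, while Eq.~(\ref{bounds}) with $N^2>4h$ gives
$aF'<19|c|/306$. Thus $c+\sigma F'<0$, and Eq.~(\ref{P1}) yields
$P_1-h/2<-(\bb-h)P_0/S$. Second, $E$ is given by Eq.~(\ref{green}) with a
source $r(N_1)\ge F(N)/2$, and the integral of the positive kernel there is
less than $1/N$. So $E\ge F/2N$, and by Eq.~(\ref{rho}),
\[
 (D-1)P_0>\frac{2h|F|}{N^2}\ge-\frac{4h}{N}E\ .
\]
This means $\rho_0<0$. Inserting both results into Eq.~(\ref{K1}), we find
\begin{equation}
 K_1-\frac h2<-\bb\,\frac{DP_0}{N-P_0}-(\bb-h)\frac{P_0}{S}
 <-(2\bb-h)\frac{P_0}{S}\ .\label{ineq}
\end{equation}
The last step uses $S\,DP_0>P_0(N-P_0)$, which follows from
Eq.~(\ref{rho}). The complete NLL correction is therefore negative, and
larger in magnitude than the coefficient function term of Ref.~\cite{kkt},
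for every real $N>N_0$.

Let us compare it with the LL enhancement. Put $\delta=4|F|/N$, so that
$P_0(N-P_0)=h(1+\delta)$. Using $S<N-P_0<N$ and Eq.~(\ref{bounds}), we have
\[
 0<P_0-\frac hN=P_0\,\frac{P_0/N+\delta}{1+\delta}
 <\frac{P_0}{S}\,\frac{h+4|c|}{N}\ .
\]
Adding Eq.~(\ref{ineq}), we obtain
\begin{equation}
 K-\Big(\frac hN+\frac h2\Big)
 <\frac{aP_0}{S}\Big[\frac4N-2\beta_0+\frac83\Big]\ .\label{final}
\end{equation}
For $n_f\le4$ the right-hand side is negative when $N>2/7$. Moreover,
$N_0>(8\alpha_s/3\pi)^{1/2}>2/7$ for $\alpha_s\ge0.1$. Under these
conditions, the kernel resummed through the NLL order lies below its own
one-loop part on the whole half-line $N>N_0$.

The branch point moves in the same direction. Linearizing the discriminant
of Eq.~(\ref{main}), we find that its zero is shifted from $N_0$ by
\[
 \frac{(h-\bb)N_0^2+8h\,(c+\sigma F')}{N_0^2+8h\,(F'-F/N_0)}\ ,
\]
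with $F$ and $F'$ taken at $N_0$. The known value
$N_0\simeq1.389\sqrt b$~\cite{ber,mina} and Eqs.~(\ref{LL},\ref{P0}) give
$F/N_0\simeq-0.021$ and $F'\simeq0.013$. For $n_f=4$ the branch point is
then at $0.96\sqrt{\alpha_s}-0.46\,\alpha_s$. At $\alpha_s=0.18$ it drops
from $0.41$ to $0.32$. When the coupling runs, this number characterizes
the $\msb$ anomalous dimension and is not itself a measurable power of $x$.

In summary, we have resummed the NLL terms of the flavor non-singlet $g_1$
to all orders at finite $N_c$. The anomalous dimension, the coefficient
function and the scheme independent kernel are given by
Eqs.~(\ref{main}), (\ref{C}) and (\ref{K1}). The suppression observed in
Ref.~\cite{kkt} is not an artifact of the partial treatment. By
Eq.~(\ref{final}), the complete NLL correction more than removes the LL
enhancement of the kernel at realistic couplings. This statement concerns
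real moments and the expansion truncated at the NLL order, and we have not
evolved input densities in $x$ space. A correction of this size also shows
that the logarithmic expansion has not yet converged, as was seen for even
signature in Ref.~\cite{dkmv}. The next order requires the two-loop kernel
and the $\pi^2$ terms from two Coulomb gluons, which are under discussion
even in that simpler channel~\cite{mv,aps}.

\end{document}
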